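\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}
\DeclareMathOperator{\Tr}{Tr}
\def\<{\langle}
\def\>{\rangle}

\title{On the eigenvalues of fermionic two-body density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved in 1962 that each eigenvalue of the two-body density matrix of $N$ fermions is at most $N/2$. We prove that the whole spectrum is weakly majorized by $\{N/2,1,1,\dots\}$, so that all eigenvalues together exceed $1$ by at most $N/2-1$. This is optimal for even $N$. For $N=4$ and all even $N\geq12$ we also find the optimal bound for every Schatten $p$-norm. Slater determinants are extremal up to $p=1+\log(N-1)/\log(N/2)$, and Yang's pairing states take over beyond this exponent.
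\end{abstract}
\maketitle

\section{Introduction}

Let $\Psi\in\Lambda^N\mathbb C^d$ be a unit vector, $N\geq2$. Denote by $\gamma$ and $\Gamma$ its one-body and two-body density matrices, acting on $\mathbb C^d$ and $\Lambda^2\mathbb C^d$, with $\Tr\gamma=N$ and $\Tr\Gamma=\binom N2$. Let $\lambda_1\geq\lambda_2\geq\cdots\geq0$ be the eigenvalues of $\Gamma$.

The Pauli principle says that $\gamma\leq I$. The matrix $\Gamma$ is less rigid. For a Slater determinant it is a projection, but Yang \cite{Y} showed that $\lambda_1$ can be of order $N$, which is the signature of a pair condensate. He proved $\lambda_1\leq N/2$. For even $N$ and $d$ he found the exact maximum of $\lambda_1$,
\[
Y(N,d)=\frac{N(d-N+2)}{2d},
\]
attained by the \emph{pairing state}, the normalized $(N/2)$-th power of the standard symplectic form. Yang's theorem concerns one eigenvalue at a time. It does not say whether several condensates can jointly exceed the bound for a single one.

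\begin{ques}\label{q1}
How large can $\lambda_1+\cdots+\lambda_k$ be? In particular, can the eigenvalues of order $N$ add up to more than $N/2+o(N)$?
\end{ques}

\begin{ques}\label{q2}
For $p>1$, how large can $\Tr\Gamma^p$ be?
\end{ques}

Reuvers \cite{R} studied such norms numerically. He observed that the leading eigenvalues are strongly coupled and formulated a conjecture for $k=2$ \cite[Conjecture 5.9]{R}. Carlen, Lieb and Reuvers \cite[Conjectures 2.4, 2.5]{CLR} conjectured that Slater determinants are extremal for the entropy and for $p=2$. They also answered Question \ref{q2} within the family of pairing states, where the maximizer changes at
\[
p_N:=1+\frac{\log(N-1)}{\log(N/2)} .
\]
The best general estimate known to us is Christiansen's $\Tr\Gamma^2\leq\frac54N^2$ \cite{C1}, extended to more particles by Visconti \cite{V}. It gives $\lambda_1+\cdots+\lambda_k\leq\frac{\sqrt5}{2}N\sqrt k$. Our first theorem replaces the order $N\sqrt k$ by $N/2+k$. We write $x_+=\max\{x,0\}$.

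\begin{thm}\label{thm1}
For all $N\geq2$ and all $d$,
\[
\sum_i(\lambda_i-1)_+\leq\frac N2-1 .
\]
Equivalently, the spectrum of $\Gamma$ is weakly majorized by $\{N/2,1,1,\dots\}$:
\[
\lambda_1+\cdots+\lambda_k\leq\frac N2+k-1,\qquad k\geq1 .
\]
\end{thm}

So the second part of Question \ref{q1} has a negative answer. For even $N$ the constant $N/2-1$ is optimal, and the theorem gives the supremum of $\lambda_1+\cdots+\lambda_k$ over all $d$ up to a factor $1+O(N^{-1/2})$, uniformly in $k\leq\binom N2$ (Remark \ref{rem-sharp}). There is also a version that sees the dimension. Put $D:=\Tr(\gamma-\gamma^2)$, which vanishes exactly for Slater determinants.

\begin{thm}\label{thm2}
For all $N\geq2$ and all $d$,
\[
\sum_i\Big(\lambda_i-\frac98\Big)_+\leq\frac D2\leq\frac{N(d-N)}{2d}.
\]
Hence, for even $N$ and $d$, the maximum of $\lambda_1+\cdots+\lambda_k$ lies between $Y(N,d)$ and $Y(N,d)+\frac98k$.
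\end{thm}

Our third theorem shows that the transition found in \cite{CLR} among pairing states is the true one among all states.

\begin{thm}\label{thm3}
Let $N=4$ or $N\geq12$. For every $p\geq1$,
\[
\Tr\Gamma^p\leq\max\Big\{\binom N2,\Big(\frac N2\Big)^p\Big\}.
\]
The first term is the larger one for $p\leq p_N$, and it is attained by Slater determinants. For even $N$ the second term is approached by pairing states as $d\to\infty$.
\end{thm}

For even $N$ in this range, Theorem \ref{thm3} answers Question \ref{q2} with $d$ unrestricted. The least R\'enyi entropy of order $p>1$ of $\Gamma/\binom N2$, as an infimum over all $d$, is
\[
\min\Big\{\log\binom N2,\ \frac p{p-1}\log(N-1)\Big\}.
\]
Since $p_N>2$, the two conjectures of \cite{CLR} are contained as special cases for these $N$. All three theorems extend to mixed states by convexity, and their dimension-free parts extend to separable Hilbert spaces by approximation.

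Some cases are not settled here. Theorem \ref{thm3} leaves out $5\leq N\leq11$, and it is not sharp for odd $N$ and $p>p_N$. We find the exact maximum of $\lambda_1+\lambda_2$ for $N=4$ only, and for larger even $N$ and $d$ we determine it up to $9/4$.

The form of Theorem \ref{thm1} is modelled on the work of Ge, Li, Lu and Zhou \cite{GLLZ} on the commutator operator $T_X=[X^*,[X,\cdot\,]]$. They recast the Lu--Wenzel conjecture as weak majorization by a list of two exceptional values followed by ones and zeros. They estimate eigenvalues by two devices. Skew-symmetry forces eigenvalues to occur in pairs, and adding to $T_X$ its twin with the opposite sign cancels the exchange term and leaves a Kronecker sum. Both have analogues here, where we compare $\Gamma$ with the Kronecker sum $\frac12(\gamma\otimes I+I\otimes\gamma)$.

For fermions, the twin of $T^*T$ is $TT^*$, where $T$ is cubic in the field operators. This anticommutator goes back to Bell \cite{B}, appears in Erdahl's representability conditions \cite{E}, and is the tool of \cite{C1}. The new point is to build $T$ from the eigenvectors of $\Gamma$ with nonnegative weights. The term responsible for the main loss in \cite{C1} then becomes a one-body term \emph{minus} a sum of squares, and the one-body term is absorbed precisely when the eigenvalues involved are at least $1$.

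Section \ref{sect-pre} fixes notation and contains the pairing argument. Section \ref{sect-anti} proves the basic estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sect-maj}, and Theorem \ref{thm3} in Section \ref{sect-sch}.

\section{Preliminaries}\label{sect-pre}

Let $c_a^*,c_a$ be the creation and annihilation operators of an orthonormal basis $e_1,\dots,e_d$, and write $\<X\>=\<\Psi,X\Psi\>$. Then $\gamma_{ab}=\<c_b^*c_a\>$, and we put $\eta=I-\gamma\geq0$, so that $D=\Tr\gamma\eta$. Replacing $\mathbb C^d$ by the range of $\gamma$ only deletes zero eigenvalues, so we may assume that $\gamma$ is invertible.

For a matrix $X$ let $\widehat X=\sum X_{ab}c_a^*c_b$. Then $\<\widehat X\>=\Tr\gamma X$ and
\begin{equation}\label{order}
\sum_{a,b}X_{ab}\,c_a^*\,\widehat{X'}\,c_b=\widehat X\,\widehat{X'}-\widehat{XX'} .
\end{equation}
We identify $\Lambda^2\mathbb C^d$ with the skew-symmetric matrices, with $\<\omega,\omega'\>=\frac12\Tr\omega^*\omega'$, and set
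\[
B(\omega)=\frac12\sum_{k,l}\overline{\omega_{kl}}\,c_lc_k,\qquad \<\omega,\Gamma\omega'\>=\<B(\omega')^*B(\omega)\>.
\]
Fix an orthonormal eigenbasis $\omega_i$ of $\Gamma$, and put
\[
B_i=B(\omega_i),\qquad P_i=\omega_i\omega_i^*,\qquad s_i=\tfrac12\Tr\gamma P_i .
\]
We have $P_i\geq0$, $\Tr P_i=2$ and $0\leq s_i\leq1$. The number $s_i$ is the expectation of $\frac12(\gamma\otimes I+I\otimes\gamma)$ in $\omega_i$. The eigenvalue equation and the partial trace of $\Gamma$ read
\begin{equation}\label{eig}
\<c_k^*c_l^*B_i\>=\lambda_i\overline{(\omega_i)_{kl}},\qquad \sum_i\lambda_iP_i=(N-1)\gamma .
\end{equation}

The next lemma is classical \cite{Yo,Y}. We prove it by the antilinear pairing that is used for $T_X$ in \cite{GLLZ}.

\begin{lem}\label{lem-pair}
For a skew-symmetric $\omega$, the positive eigenvalues of $\omega\omega^*$ have even multiplicity. In a suitable orthonormal basis, $\omega=\sum_\alpha\sigma_\alpha\,e_{2\alpha-1}\wedge e_{2\alpha}$ with $\sigma_\alpha>0$.
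\end{lem}

\begin{proof}
The antilinear map $Jv=\omega\bar v$ satisfies $-J^2=\omega\omega^*$ and $\<v',Jv\>=-\<v,Jv'\>$. If $v$ is a unit eigenvector of $\omega\omega^*$ with eigenvalue $\sigma^2>0$, then $Jv/\sigma$ is another one, orthogonal to $v$. The orthogonal complement of these two vectors is $J$-invariant. Take $e_1=Jv/\sigma$, $e_2=v$, and continue by induction.
\end{proof}

With $N/2$ in place of $\lfloor N/2\rfloor$, the following refinement of Yang's bound is due to Christiansen \cite{C2}. Our proof refines a counting argument in \cite{CLR}.

\begin{lem}\label{lem-yang}
For every $i$, we have $\lambda_i\leq s_i+\lfloor N/2\rfloor(1-s_i)$.
\end{lem}

\begin{proof}
Bring $\omega_i$ to the form of Lemma \ref{lem-pair}, so $\sum\sigma_\alpha^2=1$. Let $\pi_\alpha=\{2\alpha-1,2\alpha\}$ and write $\Psi=\sum_{|S|=N}\Psi_Se_S$. For an index set $S$, put
\[
x(S)=\sum_{\pi_\alpha\subset S}\sigma_\alpha^2,\qquad y(S)=\sum_{\pi_\alpha\cap S=\emptyset}\sigma_\alpha^2 .
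\]
The coefficient of $e_{S'}$ in $B_i\Psi$ is $\sum_{\pi_\alpha\cap S'=\emptyset}\sigma_\alpha\Psi_{S'\cup\pi_\alpha}$. By Cauchy--Schwarz,
\[
\lambda_i=\|B_i\Psi\|^2\leq\sum_S|\Psi_S|^2\sum_{\pi_\alpha\subset S}\big(\sigma_\alpha^2+y(S)\big)
\leq\sum_S|\Psi_S|^2\big(x(S)+\lfloor N/2\rfloor y(S)\big).
\]
Since $s_i=\frac12\sum_S|\Psi_S|^2\sum_\alpha\sigma_\alpha^2|S\cap\pi_\alpha|$, the averages of $x$ and $y$ are at most $s_i$ and $1-s_i$ respectively.
\end{proof}

From now on $n=N/2$, which may be a half-integer. Lemma \ref{lem-yang} gives
\begin{equation}\label{yang}
\lambda_i\leq n-(n-1)s_i .
\end{equation}

\section{The anticommutator estimate}\label{sect-anti}

Choose the basis so that $\gamma=\operatorname{diag}(g_1,\dots,g_d)$. Given weights $f_i\geq0$, define
\[
A=\sum_if_iP_i,\qquad R=\sum_if_i\lambda_iP_i,\qquad F=\sum_if_i\,\omega_i\gamma\omega_i^* .
\]
These are Hermitian matrices, and $0\leq F\leq A$. Put
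\[
q_i=\lambda_i+s_i-2s_i^2 .
\]

\begin{prop}\label{prop-main}
For every Hermitian matrix $Z$,
\begin{equation}\label{main}
\Tr\gamma^{-1}R^2+2\Tr Z(R-F)-\Tr\eta Z^2-\Tr AF\leq2\sum_if_i^2q_i .
\end{equation}
\end{prop}

\begin{proof}
Let $b_{ia}^*=[c_a,B_i^*]=\sum_l(\omega_i)_{al}c_l^*$ and $M_{ij}=\widehat{\omega_i\omega_j^*}$, so $M_{ij}^*=M_{ji}$. The canonical anticommutation relations and the skew-symmetry of the $\omega_i$ give
\[
\sum_a\{b_{ia},b_{ja}^*\}=2\delta_{ij},\qquad\sum_ab_{ja}^*b_{ia}=M_{ji},\qquad[B_j,B_i^*]=\delta_{ij}-M_{ij}.
\]
Consider the cubic operators $T_a=\sum_if_i\,b_{ia}^*B_i$. Since $B_i$ commutes with all annihilation operators,
\begin{align*}
\sum_aT_a^*T_a&=2\sum_if_i^2B_i^*B_i-\sum_{i,j}f_if_jB_i^*M_{ji}B_j,\\
\sum_aT_aT_a^*&=\sum_{i,j}f_if_j\Big(B_i^*M_{ji}B_j+\sum_ab_{ja}^*(\delta_{ij}-M_{ij})b_{ia}\Big).
\end{align*}
The three-body terms cancel in the sum. By \eqref{order} and $\omega_i^*\omega_i=P_i^T$,
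\[
\sum_ab_{ja}^*M_{ij}b_{ia}=M_{ij}^*M_{ij}-\widehat{\omega_jP_i^T\omega_j^*}.
\]
Transposition gives $\Tr(\gamma\,\omega_jA^T\omega_j^*)=\Tr(A\,\omega_j\gamma\omega_j^*)$. Therefore
\[
\sum_a\<\{T_a,T_a^*\}\>=2\sum_if_i^2(\lambda_i+s_i)+\Tr AF-\sum_{i,j}f_if_j\|M_{ij}\Psi\|^2 .
\]
All terms of the last sum are nonnegative, and $\|M_{ii}\Psi\|\geq\<M_{ii}\>=2s_i$. Hence
\begin{equation}\label{upper}
\sum_a\big(\|T_a\Psi\|^2+\|T_a^*\Psi\|^2\big)\leq2\sum_if_i^2q_i+\Tr AF .
\end{equation}

We now bound the left side from below. By \eqref{eig}, $\<c_k^*T_a\>=R_{ak}$. Moreover $\{T_a,c_k^*\}=\sum_if_ib_{ia}^*b_{ik}$ has expectation $F_{ak}$, so $\<T_ac_k^*\>=(F-R)_{ak}$. The vectors $c_k\Psi$ are orthogonal with squared norms $g_k$, and Bessel's inequality gives
\[
\sum_a\|T_a\Psi\|^2\geq\Tr\gamma^{-1}R^2 .
\]
Expanding $\sum_a\|(T_a+\sum_kZ_{ak}c_k)^*\Psi\|^2\geq0$ gives
\[
\sum_a\|T_a^*\Psi\|^2\geq2\Tr Z(R-F)-\Tr\eta Z^2 .
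\]
Together with \eqref{upper}, these prove \eqref{main}.
\end{proof}

We will combine \eqref{main} with the following bound. If $z$ is a real function of $\gamma$, then $\Tr\gamma^{-1}\eta(R-\gamma z)^2\geq0$. Since $\gamma^{-1}=I+\gamma^{-1}\eta$, this yields
\begin{equation}\label{split}
\Tr\gamma^{-1}R^2\geq\Tr R^2+2\Tr\eta zR-\Tr\gamma\eta z^2 .
\end{equation}

\section{Majorization of the eigenvalues}\label{sect-maj}

If $\lambda_i>1$, then $q_i>0$, and we define
\[
\rho_i=\sqrt{2\lambda_i(\lambda_i-1)},\qquad
\varphi_i=\frac{\big(\lambda_i(1-s_i)+\rho_is_i\big)^2}{q_i},\qquad
\psi_i=\frac{(\lambda_i-s_i)^2}{q_i}.
\]

\begin{prop}\label{prop-sum}
We have $\sum_{\lambda_i>1}\varphi_i\leq N/2$ and $\sum_{\lambda_i>1}\psi_i\leq D/2$.
\end{prop}

\begin{proof}
Take $f_i=0$ whenever $\lambda_i\leq1$. Then $E:=R-A$ and $G:=A-F$ are positive semi-definite, $R-F=E+G$, and $\Tr AF\leq\Tr A^2$.

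For the first inequality choose $Z=R-F$. Then
\[
2\Tr Z(R-F)-\Tr\eta Z^2\geq\Tr(E+G)^2\geq\Tr E^2 .
\]
Put $Q=\sum f_i\rho_iP_i$. Since $\Tr P_iP_j\geq0$, the arithmetic-geometric mean inequality gives
\begin{align*}
\Tr R^2-\Tr A^2+\Tr E^2&=\sum_{i,j}f_if_j\big(\lambda_i(\lambda_j-1)+\lambda_j(\lambda_i-1)\big)\Tr P_iP_j\\
&\geq\Tr Q^2\geq2\Tr\gamma Q-\Tr\gamma^2 .
\end{align*}
Insert this and \eqref{split} with $z=I$ into \eqref{main}. As $D+\Tr\gamma^2=N$, we obtain
\[
4\sum_if_i\big(\lambda_i(1-s_i)+\rho_is_i\big)-N\leq2\sum_if_i^2q_i .
\]
The choice $f_i=(\lambda_i(1-s_i)+\rho_is_i)/q_i$ gives $2\sum\varphi_i\leq N$.

For the second inequality choose $Z=\gamma$ and $z=\eta$, and use
\[
\Tr R^2-\Tr A^2\geq\Tr E^2\geq2\Tr\gamma\eta E-\Tr\gamma^2\eta^2 .
\]
Since $\eta^2+\gamma\eta+\gamma=I$, the left side of \eqref{main} is at least
\[
2\Tr E+2\Tr\eta^2A+2\Tr\gamma G-D .
\]
With $h_k=1-g_k$, and by the symmetry of $|(\omega_i)_{kl}|^2$ in $k,l$,
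\begin{align*}
\Tr\eta^2A+\Tr\gamma G&=\sum_if_i\sum_{k,l}|(\omega_i)_{kl}|^2(h_k^2+g_kh_l)\\
&=\sum_if_i\sum_{k,l}|(\omega_i)_{kl}|^2\,\frac{h_k+h_l+(h_k-h_l)^2}{2}\geq\Tr\eta A .
\end{align*}
Thus $4\sum f_i(\lambda_i-s_i)-D\leq2\sum f_i^2q_i$. Now take $f_i=(\lambda_i-s_i)/q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $N=2,3$, Lemma \ref{lem-yang} gives $\lambda_1\leq1$. Let $N\geq4$. By Proposition \ref{prop-sum} it is enough to prove
\begin{equation}\label{point}
\varphi_i\geq\frac n{n-1}(\lambda_i-1)\qquad\text{whenever }\lambda_i>1 .
\end{equation}
We drop the index $i$ and distinguish three cases.

If $\lambda\geq2$, then $\rho\geq\lambda$, so $\varphi\geq\lambda^2/(\lambda+s)\geq\lambda-s$. By \eqref{yang}, we have $(n-1)(\lambda-s)\geq n(\lambda-1)$.

If $\lambda<2$ and $N\geq5$, then $\rho<\lambda$ and $q\leq\lambda+\frac18\leq\frac98\lambda$. Hence $\varphi\geq\rho^2/q\geq\frac{16}9(\lambda-1)$, while $\frac n{n-1}\leq\frac53$.

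If $\lambda<2$ and $N=4$, then $s\leq2-\lambda$ by \eqref{yang}, so $\lambda^2-\rho^2=\lambda(2-\lambda)\geq\lambda s$. Using $(1-s)^2\geq1-2s$ and $\lambda\geq2(\lambda-1)$, we get
\begin{align*}
\big(\rho+(1-s)(\lambda-\rho)\big)^2&\geq\rho^2+(1-s)^2(\lambda^2-\rho^2)\\
&\geq\rho^2+2(\lambda-1)s(1-2s)=2(\lambda-1)q .
\end{align*}
This proves \eqref{point} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $q_i=(\lambda_i-s_i)+2s_i(1-s_i)$, for $\lambda_i>1$ we have
\begin{equation}\label{psi1}
\psi_i\geq\lambda_i-s_i-2s_i(1-s_i)=\lambda_i-3s_i+2s_i^2\geq\lambda_i-\frac98 .
\end{equation}
Apply Proposition \ref{prop-sum} and $\Tr\gamma^2\geq N^2/d$. The last assertion follows from Yang's theorem and $N(d-N)/(2d)\leq Y(N,d)$.
\end{proof}

\begin{rem}\label{rem-sharp}
Let $N=2n$ be even, and let the dimension tend to infinity.
\begin{enumerate}
\item Pairing states have $\lambda_1\to n$, so the constant in Theorem \ref{thm1} is optimal.
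\item Wedge products of $k$ pairing states on orthogonal subspaces give the lower bound in
\[
\Big\lfloor\frac nk\Big\rfloor\leq\sup\lambda_k\leq1+\frac{n-1}k ,
\]
and Theorem \ref{thm1} gives the upper bound.
\item Let $j<n$. The wedge product of a Slater determinant of $2j$ particles with a pairing state on the orthogonal complement has $\binom{2j}2$ eigenvalues equal to $1$ and a further one tending to $n-j$. Take $j=\lceil\sqrt k\,\rceil$, or a Slater determinant if this number is at least $n$. For $k\leq\binom N2$ we get
\[
n+k-1-\lceil\sqrt k\,\rceil\leq\sup(\lambda_1+\cdots+\lambda_k)\leq n+k-1 .
\]
\end{enumerate}
\end{rem}

\section{Sharp Schatten norms}\label{sect-sch}

The exponent $p_N$ is characterized by $n^{p_N}=\binom N2$. It suffices to prove
\begin{equation}\label{crit}
\Tr\Gamma^{p_N}\leq\binom N2 .
\end{equation}
Indeed, the case $1\leq p\leq p_N$ then follows from H\"older's inequality and $\Tr\Gamma=\binom N2$. For $p\geq p_N$ we have $\|\Gamma\|_p\leq\|\Gamma\|_{p_N}\leq n$.

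We first treat $N\geq12$, that is, $n\geq6$. Put
\[
L=N-1,\qquad K=(n-1)(3n-1),\qquad K'=5n-\frac{11}4,\qquad u=\frac{\Tr\gamma^2}N=1-\frac DN .
\]
The polynomial $9K-28K'=27n^2-176n+86$ is positive for $n\geq6$. Thus $K'/K\leq9/28$, and $K-K'u>0$.

\begin{lem}\label{lem-cubic}
We have
\[
2\sum_i\lambda_i(\lambda_i-1)(L-\lambda_i)\leq4\sum_{\lambda_i>1}\lambda_i(\lambda_i-1)s_i(1-s_i)-(K-K'u)D .
\]
\end{lem}

\begin{proof}
Take $f_i=\lambda_i$, so that $A=L\gamma$ by \eqref{eig}. With $Z=-\frac L2\gamma$, the two terms of \eqref{main} that contain $F$ cancel. Let $W=nI+(n-1)\gamma$ and use $\Tr\gamma^{-1}R^2\geq2\Tr WR-\Tr\gamma W^2$. Since $2W-L\gamma=NI-\gamma$, we obtain
\begin{align*}
\sum_i\lambda_i^2\big(2N-2\lambda_i-4s_i(1-s_i)\big)&\leq\Tr\gamma W^2+\frac{L^2}4\Tr\gamma^2\eta\\
&=NL^2-KD+\Big(n-\frac34\Big)\Tr\gamma^2\eta .
\end{align*}
As $NL^2=2L\sum\lambda_i$, this is the same as
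\[
2\sum_i\lambda_i(\lambda_i-1)(L-\lambda_i)\leq4\sum_i\lambda_i^2s_i(1-s_i)-KD+\Big(n-\frac34\Big)\Tr\gamma^2\eta .
\]
By \eqref{eig}, $\sum\lambda_is_i=\binom N2u$. Jensen's inequality for the concave function $x(1-x)$ gives
\[
\sum_i\lambda_is_i(1-s_i)\leq\binom N2u(1-u)=\frac L2uD,\qquad\Tr\gamma^2\eta\leq Nu(1-u)=uD .
\]
Finally, use $\lambda_i^2\leq\lambda_i+\lambda_i(\lambda_i-1)_+$ and $2L+n-\frac34=K'$.
\end{proof}

\begin{lem}\label{lem-point}
If $N\geq12$ and $\lambda_i>1$, then
\begin{equation}\label{point2}
\lambda_i(\lambda_i-1)\big(L+\lambda_i+2s_i(1-s_i)\big)\leq(K-K'u)\psi_i .
\end{equation}
\end{lem}

\begin{proof}
Drop the index $i$ and write $\lambda=n-(n-1)t$. Then $s\leq t$ by \eqref{yang}. Proposition \ref{prop-sum} gives $\psi\leq D/2$, that is, $u\leq1-\psi/n$.

\emph{Case $t\leq2/5$.} By \eqref{psi1},
\[
\psi\geq\lambda-3t=n-(n+2)t\geq n\Big(1-\frac43t\Big).
\]
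Hence $u\leq\frac43t$ and $K-K'u\geq K(1-\frac37t)$. The right side of \eqref{point2} is therefore at least $nK(1-\frac{37}{21}t+\frac47t^2)$. The left side is at most
\begin{align*}
&\big(n-(n-1)t\big)(n-1)(1-t)\big(3n-1-(n-3)t\big)\\
&\qquad\leq nK\Big(1-\frac56t\Big)(1-t)\Big(1-\frac16t\Big)\leq nK\Big(1-2t+\frac{41}{36}t^2\Big).
\end{align*}
The difference of the two bounds is $nKt(60-143t)/252\geq0$.

\emph{Case $t\geq2/5$.} Now $1<\lambda\leq\lambda_*:=(3n+2)/5$. Put $\varepsilon=\lambda-1$ and $h=1-s$. Then $q\leq\varepsilon+3h$ and
\[
9(\varepsilon+h)^2-8\varepsilon(\varepsilon+3h)=(\varepsilon-3h)^2\geq0 ,
\]
so $\psi\geq\frac89(\lambda-1)$. It therefore suffices to show
\[
\lambda\Big(2n-\frac12+\lambda\Big)\leq\frac89\Big(K-K'\Big(1-\frac{8(\lambda-1)}{9n}\Big)\Big),\qquad1\leq\lambda\leq\lambda_* .
\]
The left side is convex in $\lambda$ and the right side is affine, so we only need to check the endpoints. At $\lambda=1$ the inequality reads $2n+\frac12\leq\frac89(3n^2-9n+\frac{15}4)$, which holds for $n\geq6$. At $\lambda=\lambda_*$ the coefficient of $K'$ in the parentheses is at most $\frac59$, so it is enough that
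\[
\frac{78n^2+49n-2}{50}\leq\frac89\Big(3n^2-\frac{61}9n+\frac{91}{36}\Big).
\]
For $n=6$ this says $62\leq5030/81$, and the difference of the two sides increases for $n\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $N\geq12$]
Let $\Phi(x)=x(x-1)$ for $0\leq x\leq1$ and $\Phi(x)=2x(x-1)$ for $x>1$. Comparing term by term, and then using Lemmas \ref{lem-cubic} and \ref{lem-point} and Proposition \ref{prop-sum}, we find
\begin{align*}
2L\sum_i\Phi(\lambda_i)&\leq2\sum_i\lambda_i(\lambda_i-1)(L-\lambda_i)+2\sum_{\lambda_i>1}\lambda_i(\lambda_i-1)(L+\lambda_i)\\
&\leq(K-K'u)\Big(2\sum_{\lambda_i>1}\psi_i-D\Big)\leq0 .
\end{align*}
We claim that $x^{p_N}-x\leq\Phi(x)$ on $[0,n]$. On $[0,1]$ this holds because $p_N>2$. On $[1,n]$ it says $x^{p_N-1}\leq2x-1$, where the left side is convex and equality holds at $x=1$ and $x=n$. All eigenvalues lie in $[0,n]$, so $\Tr\Gamma^{p_N}\leq\Tr\Gamma$, which is \eqref{crit}.
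\end{proof}

For $N=4$ there is an exact bound on two eigenvalues. Its proof adapts to $4$-forms the Takagi argument used for Werner states by Bharti, Gajjala and Haug \cite{BGH}; see also \cite{FGP}.

\begin{prop}\label{prop-four}
If $N=4$, then $\lambda_1+\lambda_2\leq2$, with equality for Slater determinants.
\end{prop}

\begin{proof}
The bilinear form $\beta(\omega,\omega')=\<\Psi,\omega\wedge\omega'\>$ on $\Lambda^2\mathbb C^d$ is symmetric, and $\<\omega,\Gamma\omega\>=\|\beta(\omega,\cdot)\|^2$. By Takagi's factorization we may choose the eigenbasis so that $\beta(\omega_i,\omega_j)=\sqrt{\lambda_i}\,\delta_{ij}$. Put
\[
\xi=\sqrt{\lambda_1}\,\omega_1\wedge\omega_1+\sqrt{\lambda_2}\,\omega_2\wedge\omega_2 ,
\]
so that $\lambda_1+\lambda_2=\<\Psi,\xi\>\leq\|\xi\|$. The identity
\[
\<\omega\wedge\omega,\omega'\wedge\omega'\>=2\<\omega,\omega'\>^2-\Tr\big((\omega^*\omega')^2\big)
\]
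holds for $\omega=\omega'$ by Lemma \ref{lem-pair}. It then holds in general, as both sides are antiholomorphic in $\omega$ and holomorphic in $\omega'$. Hence
\[
\|\xi\|^2=2(\lambda_1+\lambda_2)-\lambda_1\Tr P_1^2-\lambda_2\Tr P_2^2-2\sqrt{\lambda_1\lambda_2}\operatorname{Re}\Tr\big((\omega_1^*\omega_2)^2\big).
\]
Since $|\Tr((\omega_1^*\omega_2)^2)|\leq\Tr P_1P_2\leq(\Tr P_1^2\,\Tr P_2^2)^{1/2}$, we conclude that $(\lambda_1+\lambda_2)^2\leq\|\xi\|^2\leq2(\lambda_1+\lambda_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for $N=4$]
Here $p:=p_4=\log_26$. If $\lambda_1\leq1$, then \eqref{crit} is clear. Otherwise $1<\lambda_1\leq2$, and Proposition \ref{prop-four} gives
\[
\Tr\Gamma^p\leq\lambda_1^p+(2-\lambda_1)^{p-1}(6-\lambda_1)=\lambda_1^p+(2-\lambda_1)^p+4(2-\lambda_1)^{p-1}.
\]
The right side is convex in $\lambda_1$ and equals $6$ at both ends of $[1,2]$.
\end{proof}

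\begin{rem}
For $N\geq12$ and $1<p<p_N$, only Slater determinants attain equality in Theorem \ref{thm3}. Indeed, equality in H\"older's inequality forces all nonzero eigenvalues to coincide, hence to equal $1$. Lemma \ref{lem-cubic} then gives $D=0$.
\end{rem}

\end{document}
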